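# A short proof of the Bloch–Ogus theorem over a discrete valuation ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lüders's theorem that the Gersten complex of a homology theory with duality is exact on a smooth scheme over an excellent discrete valuation ring. The hypotheses are unchanged and the residue field is arbitrary. No presentation or normalisation lemma is used. Apart from the axioms and basic properties of smooth and étale maps, the only input is the algebraic form of Zariski's main theorem at one point.

## 1. Introduction

Let $S$ be the spectrum of a field or of an excellent Dedekind domain. Schemes are separated and of finite type over $S$. Let $(H_*,H^*)$ be a homology theory with duality in the sense of [L1, §2]; the axioms are recalled in §2 below. Write $\mathcal H^q(n)$ for the Zariski sheaf associated with $U\mapsto H^q(U,n)$.

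**Theorem.** *Assume that $(H_*,H^*)$ has the principal triviality property and the lifting property. If $X$ is smooth over $S$, then for all $q,n$ the Gersten complex*
$$0\to\mathcal H^q(n)\to\bigoplus_{y\in X^{(0)}}i_{y*}H^q(y,n)\to\bigoplus_{y\in X^{(1)}}i_{y*}H^{q-1}(y,n-1)\to\cdots$$
*is an exact sequence of Zariski sheaves on $X$.*

When $S$ is the spectrum of a discrete valuation ring, this is the main theorem of Lüders [L1, Theorem 1.1].

### Previous results

Over a field, the theorem is due to Bloch and Ogus [BO], who adapted Quillen's proof for K-theory [Q]. Gabber's alternative proof is developed in [CHK].

Over a discrete valuation ring, Gillet and Levine [GL] reduced the K-theoretic statement for smooth schemes to the case of discrete valuation rings. Their method was applied to motivic cohomology by Geisser [Ge] and to Milnor K-theory by Lüders [L2]. Panin [P] and Druzhinin, Kolderup and Østvær [DKØ] study Cousin complexes of $\mathbb A^1$-invariant theories over a base.

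For étale cohomology, Schmidt and Strunk [SS] proved the Nisnevich-local statement when the residue field is infinite. Gaidai-Turlov [GT] gave an independent Zariski-local proof, which allows non-excellent bases and more general coefficients. It uses the presentation lemma of Panin and Stavrova [PS], a trace reduction to infinite perfect residue fields, and an induction on dimension.

The only earlier treatment I know of the axiomatic theorem over a discrete valuation ring is [L1]. It quotes the normalisation lemma [GL, Lemma 1]. It then embeds the possibly singular supports in smooth schemes, modifies these twice to make certain squares cartesian, proves a relative form of [BO, Proposition 4.5], and compactifies a quasi-finite map. The last step needs a supplement, as explained in §6.

### What is new

The contribution is the proof. We express a class with support, near a given point, as the restriction to one section of a class on $\mathbb A^1_X$ whose support misses the zero section. This takes three short lemmas.

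1. The axioms already imply that all sections of $\mathbb A^1$ induce the same pull-back (Lemma 1). This replaces the Bloch–Ogus key lemma and the construction of smooth ambient schemes.
2. One explicit equation defines the relative curve we need (Lemma 2). This replaces the normalisation and presentation lemmas.
3. The map to $\mathbb A^1$ is the reciprocal of an element supplied by Zariski's main theorem (Lemma 3). It is finite on the support by integrality, and it misses zero because it is a unit. No compactification has to be constructed, and no boundary values have to be prescribed.

The argument is the same for finite, imperfect and infinite residue fields, and for points of the special and generic fibres.

The ideas have the following sources. The relative curve with a diagonal section is Quillen's, and the substitution in Lemma 2 is that of Kronecker and Nagata. Handling quasi-finiteness by Zariski's main theorem and an auxiliary function goes back to Gillet and Levine (see also [Ge, §4] and [L2, §3]), as does the final reduction to a discrete valuation ring. Passing to $\mathbb A^1$ by excision and comparing sections of $\mathbb P^1$ are features of Gabber's proof. Homotopies with one end missing the support are familiar from work of Voevodsky and Panin; compare [P, §3].

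## 2. The axioms

We write $H_*$ and $H^*$ for the direct sums over all degrees and twists. These indices play no role until §5. A homology theory with duality has the following properties [L1, Definitions 2.1, 2.3 and 2.4].

**(A1) Homology.** The groups $H_*(Y)$ are covariant for proper maps and contravariant for étale maps. In cartesian squares, push-forward commutes with restriction along open immersions. For $Y'\subset Y$ closed there is a long exact sequence
$$\cdots\to H_*(Y')\to H_*(Y)\to H_*(Y\setminus Y')\to H_{*-1}(Y')\to\cdots.$$

**(A2) Cohomology with supports.** The groups $H^*_Z(X)$ depend only on the closed subset $Z\subset X$, vanish for $Z=\emptyset$, and satisfy Zariski excision. One writes $H^*(X)=H^*_X(X)$. A map $f\colon X'\to X$ induces $f^*\colon H^*_Z(X)\to H^*_{f^{-1}Z}(X')$, functorially. For closed subsets $Z\subset W$ there is a long exact sequence, compatible with pull-backs,
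$$\cdots\to H^*_Z(X)\to H^*_W(X)\to H^*_{W\setminus Z}(X\setminus Z)\to H^{*+1}_Z(X)\to\cdots.$$

**(A3) Cap product.** There is a pairing $\cap\colon H_*(X)\times H^*_Z(X)\to H_*(Z)$. It commutes with étale pull-back. For proper $f$ it satisfies the projection formula $f_*\theta\cap a=f_*(\theta\cap f^*a)$.

**(A4) Duality.** There are fundamental classes $\eta_X\in H_*(X)$, compatible with étale pull-back. For $X$ regular and connected, the map
$$D_X=\eta_X\cap-\colon H^*_Z(X)\longrightarrow H_*(Z)$$
is an isomorphism.

By (A3) and (A4), the maps $D$ commute with étale pull-back.

Of the two additional hypotheses [L1, Properties 2.7 and 2.8], we need only the following special cases. As in [L1], the cohomology of a local ring of $X$ means the colimit over the open neighbourhoods of the corresponding point.

**(P) Principal triviality.** If $U$ is smooth and connected and $\sigma\colon U\to\mathbb A^1_U$ is a section, then $\sigma_*\eta_U=0$. (The image of $\sigma$ is a principal divisor, smooth over $S$.)

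**(L) Lifting.** If $X$ is smooth and $R=\mathcal O_{X,\xi}$ is a discrete valuation ring, then $H^*(R)\to H^*(\operatorname{Frac}R)$ is injective.

We use Zariski's main theorem in the following form [St, Tag 00Q9].

**(ZMT)** *Let $B$ be an $A$-algebra of finite type, and let $B'\subset B$ be the subring of elements integral over $A$. If $c\in\operatorname{Spec}B$ is isolated in its fibre over $\operatorname{Spec}A$, then there is $g\in B'$ with $g(c)\neq0$ and $B'_g=B_g$.*

## 3. Three lemmas

**Lemma 1.** *Let $U$ be smooth and connected, and let $W\subset U$ be closed. All sections $\sigma\colon U\to\mathbb A^1_U$ induce the same map*
$$\sigma^*\colon H^*_{\mathbb A^1_W}(\mathbb A^1_U)\to H^*_W(U).$$

*Proof.* Let $\rho\colon\mathbb P^1_U\to U$ be the projection and $\infty$ the section at infinity. Regard $\sigma$ as a section of $\rho$. We use the same letters for the restrictions of these maps over $W$.

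By (P), the class $\sigma_*\eta_U\in H_*(\mathbb P^1_U)$ vanishes on $\mathbb A^1_U$. By (A1) it equals $\infty_*\theta$ for some $\theta\in H_*(U)$. Applying $\rho_*$ gives $\theta=\eta_U$. Thus $\sigma_*\eta_U=\infty_*\eta_U$.

The map $\infty_*\colon H_*(W)\to H_*(\mathbb P^1_W)$ is injective, since $\rho_*$ is a left inverse. By (A1), the restriction $H_*(\mathbb P^1_W)\to H_*(\mathbb A^1_W)$ is therefore surjective. By duality, every $b\in H^*_{\mathbb A^1_W}(\mathbb A^1_U)$ extends to a class $\bar b\in H^*_{\mathbb P^1_W}(\mathbb P^1_U)$. The projection formula gives
$$D_U(\sigma^*b)=\rho_*\sigma_*(\eta_U\cap\sigma^*\bar b)=\rho_*(\sigma_*\eta_U\cap\bar b)=\rho_*(\infty_*\eta_U\cap\bar b).$$
The right side does not depend on $\sigma$, and $D_U$ is injective. ∎

For a point $x$ of a smooth $S$-scheme $X$, lying over $s\in S$, let $\xi_x$ denote the generic point of the component of the fibre $X_s$ through $x$. Every neighbourhood of $x$ contains $\xi_x$. The ring $\mathcal O_{X,\xi_x}$ is a field or a discrete valuation ring.

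**Lemma 2.** *Let $X$ be smooth and let $Z\subset X$ be closed, with $x\in Z$ and $\xi_x\notin Z$. After shrinking $X$ to a connected affine neighbourhood of $x$, there are an affine scheme $C$ and smooth maps $u,v\colon C\to X$ of relative dimension one, with a common section $\delta$, such that $u^{-1}(x)\cap v^{-1}(Z)$ is finite.*

*Proof.* Shrink $X$ so that it is connected and affine, $X_s$ is irreducible, and there is an étale map $e\colon X\to\mathbb A^d_S$. Then $0\le\dim Z_s<d$, so some nonzero polynomial $P\in k(s)[w_1,\dots,w_d]$ vanishes on $e(Z_s)$. Choose $N>\deg P$ and put
$$\gamma(t)=(t,t^N,\dots,t^{N^{d-1}}).$$
Let $e_0\in k(x)^d$ be the value of $e$ at $x$. By uniqueness of base $N$ expansions, the substitution $w=\gamma(t)$ sends distinct monomials of $P(e_0+w)$ to distinct powers of $t$. Hence $Q(t)=P(e_0+\gamma(t))$ is a nonzero element of $k(x)[t]$.

Define
$$C=\{(x_1,x_2,t)\in X\times_SX\times_S\mathbb A^1_S:\ e(x_2)=e(x_1)+\gamma(t)\}.$$
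Let $u$ and $v$ be the first two projections, and let $\delta(x_1)=(x_1,x_1,0)$. Both maps $(u,t),(v,t)\colon C\to\mathbb A^1_X$ are base changes of $e$, hence étale. So $u$ and $v$ are smooth of relative dimension one. Finally, $(u,t)$ has finite fibres and maps $u^{-1}(x)\cap v^{-1}(Z)$ into the finite zero set of $Q$ in $\mathbb A^1_{k(x)}$. ∎

**Lemma 3.** *Let $u\colon C\to X$ be a smooth map of affine schemes, of relative dimension one. Let $T\subset C$ be a closed subscheme whose fibre over $x\in X$ consists of a single point $c$, with $k(c)=k(x)$. After replacing $C$ by an affine neighbourhood of $c$, and $T$ by its intersection with that neighbourhood, there is a unit $f$ on $C$ such that*
$$\varphi=(u,f)\colon C\to\mathbb A^1_X$$
*is étale at $c$ and $\varphi|_T$ is finite.*

*Proof.* Apply (ZMT) to $A=\mathcal O(X)$, $B=\mathcal O(T)$ and $c$, and lift the resulting element $g$ to $\mathcal O(C)$. Choose $\tau\in\mathcal O(C)$ restricting to a uniformiser of the smooth curve $C_x$ at its rational point $c$. Since $B_g=B'_g$, we may multiply $\tau$ by a power of $g$ and assume that $\tau|_T\in B'$.

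In $\Omega_{C/X}\otimes k(c)$ we have
$$d\big(g(1+\tau)\big)-dg=g(c)\,d\tau\neq0.$$
So at least one of $g$ and $g(1+\tau)$ has nonzero relative differential at $c$. Call it $h$. Then $h(c)\neq0$. Moreover $B_h=B'_h$, because $h|_T\in gB'$.

Replace $C$ by the open set where $h$ is invertible, and put $f=1/h$. The relative differential of $f$ is nonzero at $c$, so $\varphi$ is étale at $c$. The coordinate ring of $T$ is now $B'_h$, which is generated by $B'$ and $f$. It is therefore integral over $A[f]$. Being of finite type, it is finite over $A[f]$. ∎

## 4. Effacement

**Proposition 4.** *Let $X$ be smooth, $x\in X$ and $r\ge0$. Let $Z\subset X$ be closed of codimension at least $r+1$, with $\xi_x\notin Z$. Then there are an open neighbourhood $U$ of $x$ and a closed subset $W\subset U$ of codimension at least $r$, containing $Z\cap U$, such that the map $H^*_Z(X)\to H^*_W(U)$ is zero.*

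*Proof.* If $x\notin Z$, take $U=X\setminus Z$ and $W=\emptyset$. Otherwise apply Lemma 2, and put $T=v^{-1}(Z)$ and $c=\delta(x)$. Regard $C$ as a scheme over $X$ by means of $u$. Then $k(c)=k(x)$, and the fibre $T_x$ is finite, hence discrete. Shrink $C$ to a connected affine neighbourhood of $c$ so that $T_x=\{c\}$, and apply Lemma 3.

Let $Y\subset\mathbb A^1_X$ be the scheme-theoretic image of the finite map $\varphi|_T$, and let $\psi\colon T\to Y$ be the induced finite surjection. Since $f$ is a unit, **$Y$ does not meet the zero section.**

*Step 1: $T$ and $Y$ agree near $c$.* The fibre of $\psi$ over $y=\varphi(c)$ has $c$ as its only point. It is reduced because $\varphi$ is étale at $c$, and $k(c)=k(y)=k(x)$. So this fibre is $\operatorname{Spec}k(y)$. By Nakayama's lemma, the injection $\mathcal O_Y\to\psi_*\mathcal O_T$ is surjective near $y$. Thus $\psi$ is an isomorphism over an open neighbourhood $Y'$ of $y$ in $Y$.

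Choose an open neighbourhood $C'$ of $c$ in $C$ on which $\varphi$ is étale, and such that $T'=T\cap C'$ lies over $Y'$. Both $T'$ and $\varphi^{-1}(Y)\cap C'$ are étale over $Y$. The closed immersion of the first into the second is therefore étale, hence also an open immersion. Deleting its complement from $C'$, we obtain an equality of schemes
$$T'=\varphi^{-1}(Y)\cap C'.$$
The map $j=\psi|_{T'}\colon T'\to Y$ is an open immersion, and $\psi$ is an isomorphism over its image. By (A1),
$$j^*\psi_*\theta=\theta|_{T'}\qquad\text{for all }\theta\in H_*(T).\tag{1}$$

*Step 2: transport of a class to $\mathbb A^1_X$.* Given $a\in H^*_Z(X)$, use duality to define $b\in H^*_Y(\mathbb A^1_X)$ by
$$D_{\mathbb A^1_X}(b)=\psi_*D_C(v^*a).$$
Apply $j^*$ to both sides. By (1), and because $D$ commutes with étale pull-back, we get
$$D_{C'}\big((\varphi^*b)|_{C'}\big)=D_{C'}\big((v^*a)|_{C'}\big).$$
Hence $\varphi^*b=v^*a$ in $H^*_{T'}(C')$.

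Put $U=\delta^{-1}(C')$, an open neighbourhood of $x$. Then $\sigma=\varphi\delta\colon U\to\mathbb A^1_U$ is a section, and $v\delta$ is the inclusion of $U$ in $X$. Pulling back the last equality by $\delta$ gives
$$\sigma^*b=a|_U\quad\text{in }H^*_{Z\cap U}(U).\tag{2}$$

*Step 3: comparison with the zero section.* Put $W=\overline{u(T)}\cap U$. It contains $Z\cap U$, because $\delta(Z\cap U)\subset T$. For $z\in T$ we have
$$\dim\mathcal O_{X,u(z)}+1\ \ge\ \dim\mathcal O_{C,z}\ \ge\ \dim\mathcal O_{X,v(z)}\ \ge\ r+1,$$
since $u$ has one-dimensional fibres and $v$ is flat. The generic points of $W$ lie in $u(T)$, so $W$ has codimension at least $r$.

We have $Y\cap\mathbb A^1_U\subset\mathbb A^1_W$ as sets. Let $b'$ be the image of $b$ in $H^*_{\mathbb A^1_W}(\mathbb A^1_U)$. By (2) and (A2), the image of $a$ in $H^*_W(U)$ is $\sigma^*b'$. By Lemma 1, this equals the pull-back of $b'$ along the zero section. That pull-back comes from $H^*_\emptyset(U)=0$, because $Y$ misses the zero section. ∎

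## 5. Proof of the theorem

Fix $x\in X$ and a twist $n$. We may assume that $X$ is connected. We first recall the definition of the stalk of the Gersten complex at $x$. Put
$$F^m_r=\varinjlim H^m_Z(U,n),\qquad E^m_r=\varinjlim H^m_{Z\setminus Z'}(U\setminus Z',n).$$
Here $U$ runs over the open neighbourhoods of $x$, and $Z'\subset Z\subset U$ over the closed subsets with $\operatorname{codim}Z\ge r$ and $\operatorname{codim}Z'\ge r+1$. Axiom (A2) gives long exact sequences
$$\cdots\to F^m_{r+1}\to F^m_r\to E^m_r\to F^{m+1}_{r+1}\to\cdots.\tag{3}$$
In the colimit defining $E^m_r$, we may take $Z\setminus Z'$ to be regular of pure codimension $r$, by excellence. Duality then gives the usual identification
$$E^m_r=\bigoplus_{y\in X^{(r)},\ x\in\overline{\{y\}}}H^{m-2r}(y,n-r).$$
The stalk of the Gersten complex is, by definition,
$$0\to F^q_0\to E^q_0\to E^{q+1}_1\to E^{q+2}_2\to\cdots,\tag{4}$$
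with differentials $E^m_r\to F^{m+1}_{r+1}\to E^{m+1}_{r+1}$.

It suffices to show that all the maps $F^m_{r+1}\to F^m_r$ vanish. Indeed, (3) then breaks into short exact sequences, which splice to give (4).

Suppose that $r\ge1$. A closed subset of codimension at least $r+1$ cannot contain $\xi_x$, which has codimension at most one. Proposition 4 therefore shows that $F^m_{r+1}\to F^m_r$ is zero.

Suppose that $r=0$. Represent an element of the image of $F^m_1\to F^m_0$ by a class $a\in H^m(U,n)$. This class vanishes at the generic point of $U$. It therefore vanishes in $H^m(\mathcal O_{X,\xi_x},n)$: this is immediate if that ring is a field, and is (L) otherwise. So $a$ vanishes on an open set $V\subset U$ containing $\xi_x$. By (A2), it comes from $H^m_Z(U,n)$ with $Z=U\setminus V$. Since $Z$ has codimension at least one and $\xi_x\notin Z$, Proposition 4 shows that $a$ vanishes near $x$. ∎

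The lifting property was used only at the generic points of the closed fibres of $X\to S$. At those points (L) is also necessary, since it is exactness of (4) at $F^q_0$.

## 6. A remark on finiteness

The proof makes $T$ finite over $\mathbb A^1_X$, and never requires it to be finite over $X$. The distinction matters.

In the proof of [L1, Theorem 3.6], a quasi-finite map $f'\colon Z''\to X$ is extended to a finite map $\bar f'\colon\bar Z''\to X$. A neighbourhood $U$ of $x$ is then chosen so that $\bar f'^{-1}(U)$ lies in an open subset of $Z''$. Such a $U$ exists only if $f'$ is already finite over a neighbourhood of $x$, and this can fail.

For example, take
$$S=\operatorname{Spec}\mathbb Z_{(p)},\qquad X=\mathbb A^1_S,\qquad x=(p,t),\qquad Z=V(pt^2+t+p).$$
The scheme $Z$ is integral and consists of $x$ and its generic point, so shrinking $X$ around $x$ does not change it. It is flat over $S$, with generic fibre of degree two and special fibre of degree one. Hence $Z''=Z\times_SX$ is not finite over any neighbourhood of $x$. Proposition 4 covers this case like any other, so the theorem of [L1] holds as stated.
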